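\documentclass[11pt,a4paper,reqno]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\DeclareMathOperator{\Ric}{Ric}

\title{\textbf{The Exact Rigidity Threshold for the Lin--Ni--Takagi Problem on Boxes, Flat Tori and Products of Spheres}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the values of $\lambda$ for which the Neumann problem $-\Delta v+\lambda v=v^p$ has only a constant positive solution. On convex domains of dimension $N\ge2$, the known rigidity bounds stop short of the first bifurcation point. We close this gap on every rectangular box when $1<p\le 3N(3N-2)/(9N^2-9N-1)$: a nonconstant positive solution exists if and only if $(p-1)\lambda$ exceeds the first nonzero Neumann eigenvalue. This determines the optimal constant in the associated Sobolev inequality. We also find the exact threshold for the logarithmic equation and for all sublinear powers. A restriction of the form $p-1=O(1/N)$ is necessary, since the conclusion fails on the cube for subcritical $p>(6N-3)/(6N-7)$. For all subcritical exponents we prove a lower bound that removes the loss of a factor of order $N$ in earlier estimates. The exact threshold extends to rectangular tori and to products of spheres.
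\end{abstract}

\section{Introduction}

The Neumann problem for $-\Delta v+\lambda v=v^p$ describes steady states in models of chemotaxis and morphogenesis. For subcritical $p>1$, Lin, Ni and Takagi \cite{LNT,NT} showed that positive solutions are constant when $\lambda$ is small, and that nonconstant ones exist when $\lambda$ is large. It is a basic problem to find the value of $\lambda$ at which they first appear.

In this work, $M$ is either a bounded convex domain in $\R^N$ or a closed connected Riemannian manifold of dimension $N$. Its volume measure is normalized to have total mass one. Our main examples are the boxes
\[
M=(0,\ell_1)\times\dots\times(0,\ell_N).
\]
We consider the equation
\begin{equation}\label{eqMain}
\begin{cases}
-\Delta u=\mu f_p(u)&\text{in }M,\\
\partial_\nu u=0&\text{on }\partial M,
\end{cases}
\qquad
f_p(u)\coloneqq\frac{u^p-u}{p-1},\quad f_1(u)\coloneqq u\log u,
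\end{equation}
where $\mu>0$ and $p>0$. For $p>1$, this is the Lin--Ni--Takagi problem with $\mu=(p-1)\lambda$ and $v=\lambda^{1/(p-1)}u$. A \emph{positive solution} is a weak solution bounded between two positive constants. We call $p$ \emph{subcritical} if $p>1$ and $(N-2)p<N+2$.

Three numbers are attached to the constant solution $u\equiv1$. The first is the \emph{rigidity threshold}
\[
\mu_1\coloneqq\inf\{\mu>0:\ \eqref{eqMain}\text{ has a nonconstant positive solution}\}.
\]
The second, defined for subcritical $p$, is the largest constant $\mu_2$ such that
\begin{equation}\label{eqSobolev}
\|\nabla u\|_2^2\ge\frac{\mu_2}{p-1}\left(\|u\|_{p+1}^2-\|u\|_2^2\right)
\qquad\text{for all }u\in H^1(M).
\end{equation}
It marks the point beyond which the constant is no longer a least energy solution. The third is the first nonzero eigenvalue $\Lambda(M)$ of $-\Delta$, at which the linearization of \eqref{eqMain} at $1$ first degenerates. One has
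\begin{equation}\label{eqChain}
\mu_1\le\mu_2\le\Lambda(M).
\end{equation}

The three numbers coincide on intervals and on round spheres. For convex domains, Dolbeault and Kowalczyk \cite{DK} proved that
\begin{equation}\label{eqKnown}
\mu_1\ge\left(1-\frac{(N-1)^2p}{N(N+2)+p}\right)\Lambda(M),
\end{equation}
and the same bound holds on flat tori \cite{LV,DEL}. The factor in \eqref{eqKnown} is less than one for all $N\ge2$ and $p>0$. For $p\ge1$ it is at most $4N/(N+1)^2$. Thus \eqref{eqChain} and \eqref{eqKnown} leave the threshold undetermined on the square, and in high dimension they locate it only up to a factor of order $N$. Our objective is to determine it on boxes.

\subsection{Presentation of the results}

A rectangular torus is a Riemannian product of circles. On the box above, $\Lambda(M)=\pi^2/\max_i\ell_i^2$. For $N\ge2$ we set
\[
p_*(N)\coloneqq\frac{3N(3N-2)}{9N^2-9N-1},
\qquad
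p^*(N)\coloneqq\frac{6N-3}{6N-7}.
\]

\begin{theorem}[Exact threshold]\label{thmBox}
Let $M$ be a box or a rectangular torus of dimension $N\ge2$, and let $0<p\le p_*(N)$. For every $0<\mu\le\Lambda(M)$, the only positive solution of \eqref{eqMain} is $u\equiv1$, and $\mu_1=\Lambda(M)$.

If moreover $p>1$, then \eqref{eqMain} has a nonconstant positive solution if and only if $\mu>\Lambda(M)$. In this case $\mu_2=\Lambda(M)$, and equality holds in \eqref{eqSobolev} only for constant functions.
\end{theorem}

The range of exponents does not depend on the side lengths, and it contains $(0,1+\frac1{3N}]$. No minimality, symmetry or monotonicity is assumed of the solution. The next result shows that the range must shrink at the rate $1/N$.

\begin{theorem}[Solutions below the bifurcation point]\label{thmFail}
Let $M$ be a cube, or a product of equal circles, of dimension $N\ge2$. If $p>p^*(N)$ is subcritical, then
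\[
\mu_1<\mu_2<\Lambda(M).
\]
\end{theorem}

On the square, for instance, all three numbers agree for $1<p\le24/17$ and are distinct for $p>9/5$. We do not decide what happens on the cube when $p_*(N)<p\le p^*(N)$; see Remark~\ref{remGap}. For these exponents, and for all other subcritical ones, we have the following estimate.

\begin{theorem}[A bound for all subcritical exponents]\label{thmAll}
Let $M$ be a box or a rectangular torus of dimension $N\ge2$, and let $p$ be subcritical. Then
\[
\mu_1\ge\frac{N+2-(N-2)p}{5p}\,\Lambda(M).
\]
\end{theorem}

For $p=1+t/N$ with fixed $t\in(0,4)$, this factor tends to $(4-t)/5$ as $N\to\infty$. The factor in \eqref{eqKnown} tends to zero.

Theorems \ref{thmBox} and \ref{thmFail} come from a statement about products with factors of any dimension. Given $\Lambda\ge0$, we call a closed connected manifold $X$ of dimension $k$ \emph{$\Lambda$-admissible} if one of the following holds:
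\begin{itemize}
\item $k\ge2$ and $\Ric\ge\frac{k-1}{k}\Lambda$;
\item $X$ is a circle and $\Lambda(X)\ge\Lambda$.
\end{itemize}
Every round sphere $X$ is $\Lambda(X)$-admissible. For $d\ge2$ and $k\ge1$, put
\begin{equation}\label{eqExponents}
\begin{aligned}
p_*(d,k)&\coloneqq1+\frac{d(4k-1)+1}{d^2(k+2)^2-d(6k+3)-1},\\
p^*(d,k)&\coloneqq1+\frac{4(k+1)}{d(k+2)(k+3)-6k-8}.
\end{aligned}
\end{equation}
Then $p_*(N,1)=p_*(N)$ and $p^*(N,1)=p^*(N)$.

\begin{theorem}[Products]\label{thmProduct}
Let $d\ge2$, $k\ge1$ and $\Lambda>0$.
\begin{enumerate}
\item[(i)] Let $M$ be a product of $d$ manifolds of dimension $k$, each of them $\Lambda$-admissible. If $0<p\le p_*(d,k)$ and $0<\mu\le\Lambda$, then $u\equiv1$ is the only positive solution of \eqref{eqMain}. In particular, $\mu_1=\mu_2=\Lambda(M)$ for $1<p\le p_*(d,k)$ when the factors are round spheres of arbitrary radii.
\item[(ii)] Let $M$ be a product of $d$ equal round $k$-spheres. If $p>p^*(d,k)$ is subcritical, then $\mu_1<\mu_2<\Lambda(M)$.
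\end{enumerate}
\end{theorem}

The ratio $(p_*(d,k)-1)/(p^*(d,k)-1)$ tends to one as $k\to\infty$, so the range in (i) is asymptotically optimal. Factors of different dimensions are covered by the criterion in Proposition~\ref{propCriterion}.

The proof starts from a standard integral identity for a power $z$ of the solution. That identity contains the term $\int\Delta z\,|\nabla z|^2/z$, which has no sign. The proof of \eqref{eqKnown} absorbs it into a fraction of the Hessian of $z$. Only the remaining fraction can then be used in the spectral gap inequality, and this causes the loss.

On a product, the spectral gap inequality needs only the second derivatives taken inside each factor. The mixed derivatives are therefore entirely available to absorb the interaction between different factors. What remains is a quadratic form in the $d$ quantities $|\nabla_iz|^2/z$. The exponent $p_*$ is the largest one for which some power $z$ makes this form nonnegative.

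\subsection{Discussion of the results and comparison with the literature}

The integral method goes back to Gidas and Spruck \cite{GS}. Bidaut-V\'eron and V\'eron \cite{BVV} used it to find the exact threshold on the sphere; see also Beckner \cite{Be}. Bounds involving the first eigenvalue were obtained by Licois and V\'eron \cite{LV} and Fontenas \cite{Fo}. They were developed through nonlinear flows by Dolbeault, Esteban and Loss \cite{DEL}, and carried over to the Neumann problem, including $0<p<1$, in \cite{DK}. These last two papers are the closest to ours. Lemmas \ref{lemIdentity} and \ref{lemFactor} below are known computations from this line of work, and we include their short proofs. The new step is the separate treatment of the factors and of their interaction in Proposition~\ref{propKey}.

For $0<p\le1$, inequalities of the form \eqref{eqSobolev} pass to products with the same constant, by the results of Gross \cite{Gr} and Lata{\l}a and Oleszkiewicz \cite{LO}. This gives information on minimizers, but it does not exclude other solutions. For $p>1$ the inequalities do not pass to products in general. Indeed, Theorem~\ref{thmProduct}(ii) shows that the constant drops even though $\mu_2=\Lambda$ on each factor. Part (i) gives an explicit range of exponents above $1$ in which it is preserved.

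The proof of Theorem~\ref{thmFail} uses a fourth-order expansion at the constant function, with a quadratic corrector. Frank \cite{Fr} used such expansions on the circle and on the sphere, where the fourth-order coefficient is positive. On products, the interaction between the factors can change its sign.

\subsection{Outline of the paper}

Section~\ref{secPrelim} contains the reduction of boxes to tori and the variational setting. In Section~\ref{secRigid} we prove the integral estimate and derive Theorems \ref{thmProduct}(i), \ref{thmBox} and \ref{thmAll}. In Section~\ref{secFail} we prove Theorems \ref{thmProduct}(ii) and \ref{thmFail}.

\section{Preliminaries}\label{secPrelim}

From now on, $M$ is a box or a closed connected manifold.

\subsection{Reduction to closed manifolds}\label{secReflect}

Reflect a function on $\prod_i(0,\ell_i)$ evenly across the faces. This identifies $H^1$ of the box with the space of $H^1$ functions on the torus $\prod_i\R/2\ell_i\mathbb Z$ that are even in each variable. Normalized integrals are preserved, and the box and the torus have the same first nonzero eigenvalue.

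A weak solution on the box extends to a weak solution on the torus, because a test function may be replaced by its average over the reflections. On a closed manifold, positive solutions are smooth by elliptic regularity. When $p$ is subcritical, the usual bootstrap and the strong maximum principle show that every nonzero nonnegative weak solution is a positive solution.

\subsection{The variational problem}

Let $p$ be subcritical and $q\coloneqq p+1$. We define
\[
\F_\mu(u)\coloneqq\|\nabla u\|_2^2-\frac{\mu}{p-1}\left(\|u\|_q^2-\|u\|_2^2\right),
\qquad
\Sigma\coloneqq\{u\in H^1(M):u\ge0,\ \|u\|_q=1\}.
\]
The functional $\F_\mu$ is homogeneous of degree two, nonincreasing in $\mu$, and satisfies $\F_\mu(|u|)=\F_\mu(u)$. It is nonnegative exactly when $\mu\le\mu_2$.

\begin{lemma}\label{lemVar}
For $\mu>0$, the functional $\F_\mu$ attains its minimum on every nonempty subset of $\Sigma$ that is closed in $\Sigma$ for the $L^q$ topology. Every local minimizer on $\Sigma$ is a constant multiple of a positive solution of \eqref{eqMain}. Consequently, \eqref{eqMain} has a nonconstant positive solution for every $\mu>\mu_2$, and \eqref{eqChain} holds.
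\end{lemma}

\begin{proof}
Put $\lambda=\mu/(p-1)$. On $\Sigma$ we have $\F_\mu(u)=\|\nabla u\|_2^2+\lambda\|u\|_2^2-\lambda$. The minimum is attained because $H^1$ embeds compactly in $L^q$.

Let $u$ be a local minimizer. Comparing it with $|u+t\varphi|/\|u+t\varphi\|_q$ for $\varphi\in H^1$ and small $t$ gives
\[
-\Delta u+\lambda u=mu^p,\qquad m=\|\nabla u\|_2^2+\lambda\|u\|_2^2>0,
\]
in the weak sense. Hence $(m/\lambda)^{1/(p-1)}u$ solves \eqref{eqMain}. If $\mu>\mu_2$, the minimum on $\Sigma$ is negative, so the minimizer is not constant. Thus $\mu_1\le\mu_2$.

Finally, $\|\cdot\|_q^2$ is of class $C^2$ on $L^q\setminus\{0\}$. For $v$ of mean zero, Taylor's formula gives
\begin{equation}\label{eqTaylor}
\|1+v\|_q^2-\|1+v\|_2^2=(p-1)\|v\|_2^2+o(\|v\|_q^2)\qquad\text{as }\|v\|_q\to0.
\end{equation}
Taking for $v$ a small multiple of a first eigenfunction, we obtain $\mu_2\le\Lambda(M)$.
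\end{proof}

\section{Rigidity on products}\label{secRigid}

\subsection{The integral estimate}

Let $M$ be closed and let $u$ be a positive solution of \eqref{eqMain}. For a real parameter $c\ne1$, to be chosen later, set
\[
z\coloneqq u^{1-c},\qquad \beta\coloneqq\frac1{1-c},\qquad A\coloneqq\beta p,\qquad S\coloneqq\frac{|\nabla z|^2}{z}.
\]
We will use the numbers
\begin{equation}\label{eqAlphaSigma}
\sigma\coloneqq p(p-1)+c^2,\qquad
\alpha_k\coloneqq\frac{(6k+3)p^2}{(k+2)^2}-\frac{2p(1-c)}{k+2}.
\end{equation}

\begin{lemma}[Integral identity]\label{lemIdentity}
One has
\begin{equation}\label{eqIdentity}
\mu\int_M|\nabla z|^2=\int_M\left((\Delta z)^2+A\,S\,\Delta z+(A^2-A-\beta^2\sigma)S^2\right).
\end{equation}
\end{lemma}

\begin{proof}
Let $\kappa\coloneqq1+\beta(p-1)$. Since $u=z^\beta$, we have
\[
\Delta u=\beta z^{\beta-1}\bigl(\Delta z+(\beta-1)S\bigr),
\qquad f_p(u)=\beta z^{\beta-1}f_\kappa(z).
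\]
The second formula also holds when $p=\kappa=1$. The equation becomes
\begin{equation}\label{eqZ}
\Delta z+(\beta-1)S=-\mu f_\kappa(z).
\end{equation}
For every real $\kappa$ we have $f_\kappa'(z)-\kappa f_\kappa(z)/z=1$. Integration by parts therefore gives
\[
-\int_Mf_\kappa(z)(\Delta z+\kappa S)=\int_M|\nabla z|^2.
\]
Multiply \eqref{eqZ} by $\Delta z+\kappa S$ and integrate. The coefficient of $S\Delta z$ is $\kappa+\beta-1=A$. Since $\beta-1=\beta c$, the coefficient of $S^2$ is
\[
\kappa(\beta-1)=A\beta-A-\beta^2c^2=A^2-A-\beta^2\sigma.\qedhere
\]
\end{proof}

The next lemma concerns a single factor and does not use the equation.

\begin{lemma}[Estimate on one factor]\label{lemFactor}
Let $X$ be $\Lambda$-admissible of dimension $k$. Let $\zeta$ be a smooth positive function on $X$, and put $\gamma\coloneqq|\nabla\zeta|^2/\zeta$. For every $A\in\R$,
\[
\int_X\left((\Delta\zeta)^2+A\gamma\Delta\zeta\right)
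\ge\Lambda\int_X|\nabla\zeta|^2+\left(\frac{Ak}{k+2}-\frac{A^2(k-1)^2}{(k+2)^2}\right)\int_X\gamma^2.
\]
\end{lemma}

\begin{proof}
Let $L$ be the trace-free part of $\nabla^2\zeta$. Integration by parts gives
\[
\int_X\gamma\Delta\zeta=\int_X\gamma^2-2\int_X\frac{L(\nabla\zeta,\nabla\zeta)}{\zeta}-\frac2k\int_X\gamma\Delta\zeta,
\]
that is,
\begin{equation}\label{eqCubic}
\int_X\gamma\Delta\zeta=\frac{k}{k+2}\int_X\left(\gamma^2-2\,\frac{L(\nabla\zeta,\nabla\zeta)}{\zeta}\right).
\end{equation}
If $k=1$, then $L=0$. The claim follows from \eqref{eqCubic} and Wirtinger's inequality $\int(\zeta'')^2\ge\Lambda\int(\zeta')^2$.

Let $k\ge2$. Bochner's formula reads
\[
\int_X(\Delta\zeta)^2=\int_X\left(|L|^2+\frac1k(\Delta\zeta)^2+\Ric(\nabla\zeta,\nabla\zeta)\right),
\]
so that
\begin{equation}\label{eqBochner}
\int_X(\Delta\zeta)^2\ge\frac{k}{k-1}\int_X|L|^2+\Lambda\int_X|\nabla\zeta|^2.
\end{equation}
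Since $L$ is trace-free, $|L(\nabla\zeta,\nabla\zeta)|\le\sqrt{(k-1)/k}\,|L|\,|\nabla\zeta|^2$. Hence, pointwise,
\[
\frac{k}{k-1}|L|^2-\frac{2Ak}{k+2}\,\frac{L(\nabla\zeta,\nabla\zeta)}{\zeta}\ge-\frac{A^2(k-1)^2}{(k+2)^2}\gamma^2.
\]
Together with \eqref{eqCubic} and \eqref{eqBochner}, this proves the lemma.
\end{proof}

Suppose now that $M=M_1\times\dots\times M_d$, where $d\ge1$ and $M_i$ has dimension $k_i$. Let $\nabla_i$ and $\Delta_i$ be the gradient and the Laplacian along $M_i$. We write
\[
\gamma_i\coloneqq\frac{|\nabla_iz|^2}{z},
\qquad
E_{ij}\coloneqq\nabla_i\nabla_jz-A\,\frac{\nabla_iz\otimes\nabla_jz}{z}\quad(i\ne j).
\]
Then $S=\sum_i\gamma_i$. Sums over $i\ne j$ run over ordered pairs.

\begin{proposition}[Estimate on the product]\label{propKey}
If every $M_i$ is $\Lambda$-admissible, then
\begin{equation}\label{eqKey}
(\mu-\Lambda)\int_M|\nabla z|^2\ge\beta^2\int_M\Big(\sum_i\alpha_{k_i}\gamma_i^2-\sigma S^2\Big)+\sum_{i\ne j}\int_M|E_{ij}|^2.
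\end{equation}
\end{proposition}

\begin{proof}
We write \eqref{eqIdentity} as
\begin{equation}\label{eqSplit}
\mu\int_M|\nabla z|^2=\sum_{i,j}I_{ij}-\beta^2\sigma\int_MS^2,
\end{equation}
where
\[
I_{ij}\coloneqq\int_M\left(\Delta_iz\,\Delta_jz+A\gamma_j\Delta_iz+(A^2-A)\gamma_i\gamma_j\right).
\]

Let $i\ne j$. Derivatives along different factors commute. Integrating by parts, we obtain
\[
\int_M\Delta_iz\,\Delta_jz=\int_M|\nabla_i\nabla_jz|^2
\]
and
\[
\int_M\gamma_j\Delta_iz=\int_M\gamma_i\gamma_j-2\int_M\Big\langle\nabla_i\nabla_jz,\frac{\nabla_iz\otimes\nabla_jz}{z}\Big\rangle.
\]
Since $|\nabla_iz\otimes\nabla_jz|^2/z^2=\gamma_i\gamma_j$, it follows that $I_{ij}=\int_M|E_{ij}|^2$.

For $i=j$, apply Lemma~\ref{lemFactor} on each copy of $M_i$ and integrate in the other variables. The total coefficient of $\int\gamma_i^2$ is
\[
\frac{Ak_i}{k_i+2}-\frac{A^2(k_i-1)^2}{(k_i+2)^2}+A^2-A
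=\frac{(6k_i+3)A^2}{(k_i+2)^2}-\frac{2A}{k_i+2}=\beta^2\alpha_{k_i}.
\]
Therefore
\[
I_{ii}\ge\Lambda\int_M|\nabla_iz|^2+\beta^2\alpha_{k_i}\int_M\gamma_i^2.
\]
Substituting into \eqref{eqSplit} gives \eqref{eqKey}.
\end{proof}

\subsection{A rigidity criterion}

\begin{proposition}\label{propCriterion}
Let every $M_i$ be $\Lambda$-admissible. Suppose that, for some $c\ne1$, one has $\alpha_{k_i}>\sigma$ for all $i$ and
\begin{equation}\label{eqForm}
\sum_i\alpha_{k_i}t_i^2\ge\sigma\Big(\sum_it_i\Big)^2\qquad\text{for all }t_1,\dots,t_d\ge0.
\end{equation}
Then, for $0<\mu\le\Lambda$, the only positive solution of \eqref{eqMain} is $u\equiv1$.
\end{proposition}

\begin{proof}
The left side of \eqref{eqKey} is nonpositive, and the integrands on the right are nonnegative. Thus, everywhere on $M$,
\begin{equation}\label{eqEquality}
\sum_i\alpha_{k_i}\gamma_i^2=\sigma S^2,\qquad E_{ij}=0\quad(i\ne j).
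\end{equation}
Let $\Psi$ be a primitive of $t\mapsto t^{-A}$ on $(0,\infty)$. Then $\nabla_i\nabla_j\Psi(z)=z^{-A}E_{ij}=0$ for $i\ne j$. As the factors are connected,
\[
\Psi(z(x))=h_1(x_1)+\dots+h_d(x_d)
\]
for some smooth functions $h_i$ on $M_i$.

Fix $i$ and $x_i\in M_i$. For each $j\ne i$, let $x_j$ be a maximum point of $h_j$. At the resulting point $x$ we have $\gamma_j=0$ for $j\ne i$. So \eqref{eqEquality} gives $(\alpha_{k_i}-\sigma)\gamma_i^2=0$, and hence $\nabla h_i(x_i)=0$. Thus every $h_i$ is constant, and so is $u$. The only positive zero of $f_p$ is $1$.
\end{proof}

It remains to choose $c$. For $d,k\ge1$ and $D\coloneqq d(k+2)$, completing the square in \eqref{eqAlphaSigma} gives
\begin{equation}\label{eqSquare}
\frac{\alpha_k}{d}-\sigma=\frac{p}{D^2}\Big(D(D-2)-p\big(D^2-d(6k+3)-1\big)\Big)-\Big(c-\frac pD\Big)^2.
\end{equation}
For $d=1$ this reads
\begin{equation}\label{eqSquareOne}
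\alpha_k-\sigma=\frac{kp}{(k+2)^2}\big(k+2-(k-2)p\big)-\Big(c-\frac p{k+2}\Big)^2.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thmProduct}(i)]
By \eqref{eqExponents},
\[
p_*(d,k)=\frac{D(D-2)}{D^2-d(6k+3)-1}.
\]
For $d\ge2$ the denominator exceeds $d^2k^2$, while $d(4k-1)+1\le4dk$. Hence $1<p_*(d,k)<1+4/(dk)$. In particular $p_*(d,k)$ is subcritical, and $p/D<1$.

Let $c_0\coloneqq\sqrt{\max\{p(1-p),0\}}$. We verify the hypotheses of Proposition~\ref{propCriterion} in three cases. The first contains all $p\ge1$.

\emph{Case 1: $c_0<p/D$.} Take $c=p/D$, so that $\sigma>0$. Since $p\le p_*(d,k)$, identity \eqref{eqSquare} gives $\alpha_k\ge d\sigma>\sigma$. Then \eqref{eqForm} follows from the Cauchy--Schwarz inequality.

\emph{Case 2: $c_0\ge p/(k+2)$.} Here $p<1$. Take $c=p/(k+2)$, so that $\sigma\le0$. By \eqref{eqSquareOne}, $\alpha_k>\sigma$. For nonnegative $t_i$,
\[
\alpha_k\sum_it_i^2\ge\sigma\sum_it_i^2\ge\sigma\Big(\sum_it_i\Big)^2.
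\]

\emph{Case 3: $p/D\le c_0<p/(k+2)$.} Here $0<p(1-p)<p^2/9$, so $9/10<p<1$. Take $c=c_0$, so that $\sigma=0$. Since $6k+3\ge3(k+2)$, we have $\alpha_k\ge p(3p-2)/(k+2)>0$, and \eqref{eqForm} holds.

Proposition~\ref{propCriterion} now gives $u\equiv1$. For a product of round spheres, $\Lambda(M)=\min_i\Lambda(M_i)$, so every factor is $\Lambda(M)$-admissible. The last assertion follows from \eqref{eqChain}.
\end{proof}

\subsection{Application to boxes and tori}

\begin{proof}[Proof of Theorem~\ref{thmBox}]
Rigidity for $\mu\le\Lambda(M)$ follows from Section~\ref{secReflect} and Theorem~\ref{thmProduct}(i) with $d=N$ and $k=1$.

To see that $\mu_1\le\Lambda(M)$, consider functions of the coordinate along a longest side, taken even in the case of a torus. This gives a Neumann problem on an interval. Its linearization at $1$ is $-d^2/dx^2-\mu$, and $\Lambda(M)$ is a simple eigenvalue of $-d^2/dx^2$. By the Crandall--Rabinowitz theorem on bifurcation from a simple eigenvalue \cite{CR}, nonconstant positive solutions accumulate at $(\mu,u)=(\Lambda(M),1)$. Hence $\mu_1=\Lambda(M)$.

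Let $p>1$. Lemma~\ref{lemVar} gives $\mu_2=\Lambda(M)$, together with a nonconstant solution for every $\mu>\Lambda(M)$. If $u\ne0$ gives equality in \eqref{eqSobolev}, then $|u|/\|u\|_q$ minimizes $\F_{\Lambda(M)}$ on $\Sigma$. By Lemma~\ref{lemVar} and rigidity at $\mu=\Lambda(M)$, the function $|u|$ is constant. Since $|\nabla u|=|\nabla|u||$ almost everywhere, so is $u$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmAll}]
We may assume that $M$ is a torus. We apply Proposition~\ref{propKey} in two ways. First we regard $M$ as a single $0$-admissible factor. Then we regard it as a product of $N$ circles and use $\sum_i\gamma_i^2\ge S^2/N$. Provided $\alpha_1\ge0$, we obtain
\begin{align*}
\mu\int_M|\nabla z|^2&\ge\beta^2b_1\int_MS^2,& b_1&\coloneqq\alpha_N-\sigma,\\
(\mu-\Lambda(M))\int_M|\nabla z|^2&\ge\beta^2b_2\int_MS^2,& b_2&\coloneqq\frac{\alpha_1}N-\sigma.
\end{align*}
Note that $\alpha_1=p^2-\frac23p(1-c)$ is positive for $p>1$ and $c\ge0$. Set
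\[
s\coloneqq\frac{N+2-(N-2)p}{4p}\in(0,1),\qquad\eta\coloneqq\frac{4s}5.
\]
A convex combination of the two estimates gives
\begin{equation}\label{eqCombination}
(\mu-\eta\Lambda(M))\int_M|\nabla z|^2\ge\beta^2\big((1-\eta)b_1+\eta b_2\big)\int_MS^2.
\end{equation}

We evaluate $b_1$ and $b_2$ at $c=p/(N+2)$. Using \eqref{eqSquare}, \eqref{eqSquareOne} and $1/p=1-4(1-s)/(N+2)$, we find
\[
\frac{b_1}{p^2}=\frac{4Ns}{(N+2)^2},
\qquad
\frac{b_2}{p^2}=\frac{N^2+3N+8-4(3N-2)(N+2)(1-s)}{3N(N+2)^2}.
\]
Since $1-\eta\ge1-s$ and $4s=5\eta$, it follows that
\[
(1-\eta)b_1+\eta b_2\ge\eta p^2\,\frac{(1-s)(4N^2-13N+24)+s(N^2+3N+8)}{3N(N+2)^2}>0.
\]
If this value of $c$ equals $1$, we replace it by a nearby value, which preserves positivity. By \eqref{eqCombination}, every positive solution with $\mu\le\eta\Lambda(M)$ has $S\equiv0$ and is therefore constant.
\end{proof}

\section{Nonconstant solutions below the bifurcation point}\label{secFail}

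Throughout this section, $p$ is subcritical and $q=p+1$. The exponent $p^*(d,k)$ is itself subcritical in dimension $dk$, because
\[
d(k+2)(k+3)-6k-8-(k+1)(dk-2)=(d-1)(4k+6)>0.
\]
So the ranges in Theorems \ref{thmFail} and \ref{thmProduct}(ii) are not empty.

\subsection{The fourth-order expansion}

\begin{lemma}\label{lemQuartic}
Let $M$ be a product of $d\ge2$ equal round $k$-spheres, or a cube of dimension $d$, in which case we set $k=1$. If $p>p^*(d,k)$, then $\mu_2<\Lambda(M)$.
\end{lemma}

\begin{proof}
For $k=1$ the test functions below are even in each variable. By Section~\ref{secReflect}, it therefore suffices to treat products of spheres. We rescale so that $\Lambda(M)=1$.

For $v$ of mean zero, Taylor's formula gives, as $\|v\|_\infty\to0$,
\begin{equation}\label{eqFourth}
\F_1(1+v)=\int(|\nabla v|^2-v^2)-\frac p3\int v^3-\frac{p(p-2)}{12}\int v^4+\frac{p^2}4\Big(\int v^2\Big)^2+O(\|v\|_\infty^5).
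\end{equation}
Let $\theta_i$ be the polar angle on the $i$-th sphere, and put $\phi_i\coloneqq\sqrt{k+1}\cos\theta_i$. Then
\[
-\Delta\phi_i=\phi_i,\qquad-\Delta(\phi_i^2-1)=\frac{2(k+1)}k(\phi_i^2-1),
\]
and
\[
\int\phi_i^2=1,\qquad\int(\phi_i^2-1)^2=\frac{2k}{k+3}.
\]
Set
\[
v_1\coloneqq\sum_i\phi_i,\qquad X\coloneqq\sum_i(\phi_i^2-1),\qquad Y\coloneqq\sum_{i\ne j}\phi_i\phi_j.
\]
The functions $1$, $v_1$, $X$, $Y$ are mutually orthogonal, and $v_1^2=d+X+Y$. Moreover,
\[
(-\Delta-1)X=\frac{k+2}kX,\qquad(-\Delta-1)Y=Y,
\]
and
\[
\int X^2=\frac{2dk}{k+3},\qquad\int Y^2=2d(d-1),\qquad\int v_1^4=3d^2-\frac{6d}{k+3}.
\]
We choose
\[
v=\varepsilon v_1+\varepsilon^2v_2,\qquad v_2\coloneqq\frac p2\Big(\frac k{k+2}X+Y\Big).
\]
The terms of order $\varepsilon^2$ and $\varepsilon^3$ in \eqref{eqFourth} vanish. The coefficient of $\varepsilon^4$ is
\begin{align*}
&\int v_2(-\Delta-1)v_2-p\int v_1^2v_2-\frac{p(p-2)}{12}\int v_1^4+\frac{p^2d^2}4\\
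&\qquad=-\frac{p^2}4\Big(\frac{2dk^2}{(k+2)(k+3)}+2d(d-1)\Big)-\frac{p(p-2)}{12}\Big(3d^2-\frac{6d}{k+3}\Big)+\frac{p^2d^2}4\\
&\qquad=\frac{pd}{2(k+2)(k+3)}\Big(4(k+1)-(p-1)\big(d(k+2)(k+3)-6k-8\big)\Big).
\end{align*}
This is negative exactly when $p>p^*(d,k)$. In that case $\F_1(1+v)<0$ for a small $\varepsilon\ne0$. The same function makes $\F_\mu$ negative for some $\mu<1$, so $\mu_2<1$.
\end{proof}

\subsection{Persistence of a local minimizer}

\begin{lemma}\label{lemPersist}
If $\mu_2<\Lambda(M)$, then $\mu_1<\mu_2$.
\end{lemma}

\begin{proof}
Fix $\bar\mu\in(\mu_2,\Lambda(M))$. Write $\bar u=\int u$. We apply \eqref{eqTaylor} to $u/\bar u$ and use the inequalities
\[
\Lambda(M)\|u-\bar u\|_2^2\le\|\nabla u\|_2^2,\qquad\|u-\bar u\|_q\le C\|\nabla u\|_2.
\]
They give $\delta,\tau>0$ such that
\begin{equation}\label{eqLocal}
\F_\mu(u)\ge\tau\|\nabla u\|_2^2\qquad\text{if }u\in\Sigma,\ \|u-1\|_q\le2\delta\text{ and }0\le\mu\le\bar\mu.
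\end{equation}
Let
\[
\Sigma_\delta\coloneqq\{u\in\Sigma:\|u-1\|_q\ge\delta\},\qquad m(\mu)\coloneqq\inf_{\Sigma_\delta}\F_\mu.
\]
For $\mu\in(\mu_2,\bar\mu]$ the functional $\F_\mu$ takes negative values on $\Sigma$. By \eqref{eqLocal}, $\Sigma_\delta$ is nonempty and $m(\mu)<0$ for these $\mu$.

There is $e>0$ such that $\|\nabla u\|_2^2\ge e$ on $\Sigma_\delta$. Otherwise a sequence in $\Sigma_\delta$ would converge in $L^q$ to a nonnegative constant of norm one, that is, to $1$. Also, $0\le\|u\|_q^2-\|u\|_2^2\le1$ on $\Sigma$, so $m$ is Lipschitz continuous. Hence $m(\mu_2)\le0$. Since $m(0)\ge e$, we have $\mu_2>0$.

We can therefore choose $\mu\in(0,\mu_2)$ with $m(\mu)<\tau e$. By Lemma~\ref{lemVar}, $m(\mu)$ is attained at some $u\in\Sigma_\delta$. By \eqref{eqLocal}, $\|u-1\|_q>2\delta$. So $u$ is a nonconstant local minimizer of $\F_\mu$ on $\Sigma$, and a multiple of it solves \eqref{eqMain}. Thus $\mu_1\le\mu<\mu_2$.
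\end{proof}

\begin{proof}[Proof of Theorems \ref{thmProduct}(ii) and \ref{thmFail}]
Lemma~\ref{lemQuartic} gives $\mu_2<\Lambda(M)$, and Lemma~\ref{lemPersist} then gives $\mu_1<\mu_2$.
\end{proof}

\begin{remark}[The remaining exponents]\label{remGap}
On the cube, the fourth-order coefficient computed in Lemma~\ref{lemQuartic} is positive for $1<p<p^*(N)$. This suggests that Theorem~\ref{thmBox} holds up to $p^*(N)$, but our argument does not prove it. One loss occurs in the pointwise inequality $\sum_i\gamma_i^2\ge S^2/N$. Along $1+\varepsilon v_1$, the functions $\gamma_i$ have equal averages but are not equal at every point.
\end{remark}

\end{document}
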